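\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\P{{\mathbb P}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}
\def\cA{{\mathcal A}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}\def\cI{{\mathcal I}}\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}\def\cT{{\mathcal T}}\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}\def\cW{{\mathcal W}}
\def\DE{{\rm E}}\def\DF{{\rm F}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}
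\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[$\DF_4(4)$ in arbitrary characteristic]{Characterizing $\DF_4(4)$ and its nodal degeneration in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any algebraically closed field, we classify the varieties whose variety of minimal rational tangents at a general point is that of $\DF_4(4)$. The only smooth one of Picard number one is $\DF_4(4)$. For unsplit families with smooth evaluation, the abstract isomorphism class of the fibers is enough to recognize it.
\end{abstract}

\subjclass[2020]{Primary 14J45; Secondary 14G17, 14M15, 14M17}
\maketitle

\section{Introduction}

The Cartan variety $E^{16}\subset\P^{26}$ has three kinds of hyperplane sections. The smooth ones are isomorphic to the homogeneous variety $\DF_4(4)$, the general singular ones have a single node, and the remaining ones are singular along a quadric. In the first two cases the lines through a general point are parametrized by the same variety, a smooth hyperplane section $U\subset\P^{14}$ of the spinor tenfold $S_4$. The purpose of this paper is to show that, up to finite quotients and birational modifications, there are no other varieties having $U$ as variety of minimal rational tangents (VMRT), whatever the characteristic of the ground field.

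Over $\C$, a rational homogeneous manifold associated with a long root is determined, among Fano manifolds of Picard number one, by its VMRT at a general point (Mok \cite{Mk}, Hong and Hwang \cite{HH}). Hwang and Li \cite{HL} proved the same for symplectic Grassmannians. For $\DF_4(4)$, Occhetta, Sol\'a Conde and Watanabe \cite[Theorem 2.1]{OSW} obtained a characterization among complex Fano manifolds of Picard number one under two assumptions: the family of rational curves is unsplit with smooth evaluation, and its tangent map at every point is the embedding $U\subset\P^{14}$. Recently Jiang and Li \cite[Theorem 35.2]{JL}, using that theorem among many other ingredients, showed that over $\C$ the first assumption alone implies homogeneity. In positive characteristic, the closest result we know is Gutt's rigidity theorem for cominuscule varieties \cite{Gu}, which requires the characteristic to be large.

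Here the theorem of \cite{OSW} is extended in two ways, both valid in every characteristic, including two and three. In Theorem \ref{thm:A} the assumption on the tangent map is made only at a general point, and nothing else is required: the variety may be singular, of any Picard number, and the family need not be unsplit. In Theorem \ref{thm:B} the assumption on the tangent map is dropped, and the evaluation is only required to have fibers abstractly isomorphic to $U$. No novelty is claimed for complex manifolds of Picard number one. In that case Theorem \ref{thm:B} follows from \cite{JL}, and, as far as we recall, the conclusion of Theorem \ref{thm:A} has been announced by Hwang, Li and Timashev.

The proofs in \cite{Mk,HH,HL} rest on Cartan connections, for which we need an algebraic substitute. We construct a line bundle $H$ of degree one on the curves of the family, and consider those $2$-jets of $H$ that extend to a section along every curve through the point. They form a bundle of rank $26$, which turns out to be trivial on the curves, and then on a finite \'etale cover. The resulting sections of $H$ satisfy the equations of $E^{16}$. Several ideas come from earlier work: the constancy of the second fundamental form of the VMRT along a curve from \cite{Mk}; the passage from triviality on rational curves to triviality from \cite{AW,BdS}; the geometry of the quadrics through $S_4$ from \cite{ESB}; and the use of the quadric $\Q^6\subset U$ to single out a subfamily of curves from \cite{OSW}. Computations with characteristic classes on spaces of chains, of the kind made in Section \ref{sec:beautiful}, also appear in \cite{JL}.

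Section \ref{sec:prelim} fixes the notation and states the results. The projective geometry that we need is collected in Section \ref{sec:spinor}. The bundle of jets is constructed in Section \ref{sec:jets} and trivialized in Section \ref{sec:trivial}. Theorem \ref{thm:A} is proved in Section \ref{sec:cartan}, and Theorem \ref{thm:B} is reduced to it in Section \ref{sec:beautiful}.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $k$ of arbitrary characteristic. By $\P(V)$ we mean the space of lines in $V$, and $\cP^r$ denotes bundles of $r$-jets (principal parts). Splitting types on $\P^1$ are written with exponents, so that $(2,1^9)$ stands for $\cO(2)\oplus\cO(1)^{\oplus 9}$.

\subsection{Families of rational curves: notation}\label{ssec:families}

Let $X$ be a normal projective variety. A {\it family of rational curves} on $X$ is an irreducible component $\cM$ of the normalized space of rational curves in the {\it smooth locus} of $X$ (see \cite[II.2]{Ko}). It has a universal $\P^1$-bundle $p:\cU\to\cM$ and an evaluation $q:\cU\to X$, whose scheme-theoretic fiber over $x$ is denoted by $\cM_x$. As in \cite{OSW}, a family on a smooth $X$ is {\it beautiful} if $\cM$ is projective and $q$ is smooth. We set
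$$F:=T_{\cU/\cM},\qquad L:=F^\vee.$$
The map $F\to q^*T_X$ defines the tangent maps $\tau_x:\cM_x\dashrightarrow\P(T_{X,x})$.

Let $\ell\cong\P^1$ be a fiber of $p$, let $f:=q|_\ell$ and $o\in\ell$. The morphism $q$ is smooth at $o$ if and only if $f$ is free. In this case the fiber of $\cV:=T_{\cU/X}$ at $o$ is
$$H^0(f^*T_X(-o))/H^0(T_{\P^1}(-o)).$$
In our situation $\cV$ has rank $9$. Hence $f^*T_X$ has degree $11$ and, letting $o$ vary,
\begin{equation}\label{eq:V}
\cV|_\ell\cong\cO(-1)^{\oplus 9}.
\end{equation}
The differential of the tangent map sends a section vanishing at $o$ to its derivative at $o$, modulo the tangent line. So the tangent map is defined and immersive at $o$ if and only if $h^0(f^*T_X(-2))=1$, that is, $f^*T_X$ has type $(2,1^9,0,\dots,0)$. Such a curve is called {\it standard}; the map $f$ is then unramified.

\subsection{Hyperplane sections of the Cartan variety}\label{ssec:sections}

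In every characteristic the group $\DE_6$ has three orbits on the hyperplanes of $\P^{26}$ (see \cite{As}). The sections of $E^{16}$ given by the closed orbit are singular along an $8$-dimensional quadric. Those given by the intermediate orbit have one singular point (see Lemma \ref{lem:sections}); we denote any of them by $Y_0$. Those given by the open orbit are smooth.

The smooth section is $\DF_4(4)=\DF_4/P_4$, with $P_4$ reduced. This is classical in characteristic zero. In general, the inclusion of Chevalley groups $\DF_4\subset\DE_6$ gives a finite birational morphism over $\Z$ from $\DF_4/P_4$ to the section of $E^{16}$ by the trace form. The target is smooth over $\Z$, so this morphism is an isomorphism. By homogeneity all the lines in $\DF_4(4)$ are free, so those through a point form a smooth hyperplane section $U\subset\P^{14}$ of $S_4\subset\P^{15}$. All such sections are projectively equivalent (Section \ref{sec:spinor}).

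\subsection{Statement of the main theorems}

\begin{theorem}\label{thm:A}
Let $X$ be a normal projective variety over $k$, and $\cM$ a family of rational curves on $X$. Assume that, for general $x\in X$, the map $\tau_x:\cM_x\to\P(T_{X,x})$ is an embedding, projectively equivalent to $U\subset\P^{14}$. Then there exist $Y\in\{\DF_4(4),Y_0\}$ and a finite group $\Gamma$ of automorphisms of $Y$ such that:
\begin{enumerate}
\item an open subset of $X$ containing the general curve of $\cM$ is isomorphic to $Y^1/\Gamma$, where $Y^1\subset Y$ is an open subset on which $\Gamma$ acts freely, and that curve is the image of a line;
\item if $X$ is $\mathbf Q$-factorial of Picard number one, then $X\cong Y/\Gamma$;
\item if $X$ is smooth of Picard number one, then $X\cong\DF_4(4)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
Let $X$ be a smooth projective variety over $k$, and $\cM$ a beautiful family on $X$ such that every $\cM_x$ is isomorphic to $U$ as an abstract variety. Then there is a smooth morphism from $X$ onto a smooth projective variety, with fibers isomorphic to $\DF_4(4)$, such that $\cM$ is the family of lines in the fibers. In particular, $X\cong\DF_4(4)$ if $X$ has Picard number one.
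\end{theorem}

\begin{remark}
Neither $Y_0$ nor $\Gamma$ can be omitted from Theorem \ref{thm:A}. By the description in Section \ref{ssec:cartan}, $Y_0$ is an equivariant compactification of $k^{15}$, and the lines through the origin are parametrized by $U$ and miss the singular point. So $Y_0$, and any resolution of its singular point, satisfy the hypothesis. So does the quotient of $\DF_4(4)$ by an element of prime order of a maximal torus with finitely many fixed points, since the lines through a general point miss them.
\end{remark}

\section{Projective geometry of $S_4$ and $U$}\label{sec:spinor}

Let $E$ be a $5$-dimensional vector space with a volume form, and endow $W:=E\oplus E^\vee$ with the quadratic form $Q(e,\varepsilon)=\varepsilon(e)$, which defines a quadric $\Q^8$. The half-spin modules $\Delta^+=\bigwedge^{\rm even}E^\vee$ and $\Delta^-=\bigwedge^{\rm odd}E^\vee$ are dual to each other. They are interchanged by Clifford multiplication, for which $w\cdot(w\cdot s)=Q(w)s$. Denote by $\omega^{[2]}\in\bigwedge^4E^\vee=E$ the divided square of a $2$-form $\omega$, that is, its vector of Pfaffians. The quadratic map
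$$\gamma:\Delta^+\to W,\qquad \gamma(t,\omega,\eta)=\big(t\eta-\omega^{[2]},\,-\eta\lrcorner\,\omega\big)$$
is ${\rm Spin}_{10}$-equivariant and satisfies $Q(\gamma(s))=0$ and $\gamma(s)\cdot s=0$. For $[w]\in\Q^8$ the space $\Delta_w:=\{s\in\Delta^+\,|\,w\cdot s=0\}=w\cdot\Delta^-$ has dimension $8$, and
\begin{equation}\label{eq:qw}
\gamma(s)=Q_w(s)\,w\quad\text{for }s\in\Delta_w,
\end{equation}
where $Q_w$ is a nondegenerate quadratic form. It suffices to check this for $w\in E$, where it is immediate. The analogous map on $\Delta^-$ is also denoted by $\gamma$.

The variety $S_4\subset\P(\Delta^+)$ is the closure of the set of points $(1,\omega,\omega^{[2]})$. A point $z\in S_4$ corresponds to the maximal isotropic subspace $G_z:=\{w\,|\,w\cdot z=0\}$, and $T_{S_4,z}=\bigwedge^2G_z^\vee$. In every characteristic, flag varieties are arithmetically Cohen--Macaulay and their ideals are generated by quadrics \cite{Ra}; for $S_4$ these are the ten components of $\gamma$.

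The hyperplanes $\lambda\in\Delta^-$ with $\gamma(\lambda)=0$ are tangent to $S_4$. The other ones form a single orbit, by (\ref{eq:qw}), because ${\rm Spin}_8$ acts on a half-spin module through the full special orthogonal group. We fix one of them, and set
$$U:=S_4\cap\P(\lambda^\perp),\qquad w_0:=\gamma(\lambda).$$
The ideal of $U$ is generated by the ten components of $\gamma$, and we have $h^0(\cO_U(1))=15$, $h^0(\cO_U(2))=110$, $\omega_U=\cO_U(-7)$, and $H^i(\cO_U(j))=0$ for $0<i<9$. By the Grothendieck--Lefschetz theorem, $\Pic(U)=\Z\,\cO_U(1)$. Moreover, by (\ref{eq:qw}) for $\Delta^-$,
\begin{equation}\label{eq:w0}
\lambda|_{\Delta_w}=0\iff w\cdot\lambda=0\iff[w]=[w_0].
\end{equation}
Thus $U$ contains the quadric $\Q^6:=S_4\cap\P(\Delta_{w_0})=\{z\,|\,w_0\in G_z\}$.

\subsection{Local structure of $U$}

Given $z\in U$, we filter the linear forms on $\lambda^\perp$ by their order of vanishing on $U$ at $z$, with weights $0$, $1$ and $2$ (the last meaning order at least two). This induces a filtration on quadratic forms. Restriction of quadratic forms to $4$-jets on $U$ at $z$ is then a filtered map $\varphi_z$. Its graded map $\gr\varphi_z$ depends only on the second fundamental form of $U$ at $z$.

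\begin{lemma}\label{lem:local}
Let $z\in U$, and let $\alpha\in\bigwedge^2G_z$ be an equation of $T_{U,z}\subset T_{S_4,z}$.
\begin{enumerate}
\item The differential of $\gamma$ identifies the normal space of $U$ at $z$ with $G_z$. The second fundamental form is then, up to a scalar, $\omega\mapsto\omega^{[2]}$.
\item If $z\in\Q^6$, then $\alpha$ has rank two, and $w_0$ lies in the plane of $G_z$ supporting $\alpha$. Otherwise $\alpha$ has rank four, and its kernel is spanned by the image of $w_0$ in $W/G_z=G_z^\vee$.
\item If $z\notin\Q^6$, then $\gr\varphi_z$ has rank $110$. Its kernel has dimension five in each of the weights $2$ and $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $z=(1,0,0)$, so that $G_z=E$ and $\lambda=(0,\alpha,\beta)\in k\oplus\bigwedge^2E\oplus\bigwedge^4E$. Item (1) is read off from the formulas above. Item (2) holds because the components of $w_0$ in $E^\vee$ and $E$ are $\pm\alpha^{[2]}$ and $\pm\beta\lrcorner\,\alpha$.

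If $\alpha$ has rank four, the hyperplane $(0,\alpha,0)$ also gives a smooth section, with the same second fundamental form. So in (3) we may take $\beta=0$. Then $U$ is the closure of the graph of the quadratic map $\omega\mapsto\omega^{[2]}$ on $\alpha^\perp$. Hence $\varphi_z$ is graded, and its kernel consists of the quadrics containing $U$. These are spanned by $t\eta-\omega^{[2]}$, of weight $2$, and $\eta\lrcorner\,\omega$, of weight $3$.
\end{proof}

\subsection{Two global properties of $U$}

\begin{lemma}\label{lem:forms}
Let $I_{r,j}$ be the space of forms of degree $r$ on $\P^{14}$ having multiplicity at least $j\geq1$ along $U$.
\begin{enumerate}
\item If $2j>r$, then $I_{r,j}=0$.
\item The map $\gamma:\P^{14}\dashrightarrow\Q^8$ is dominant, and $I_{4,2}$ consists of the quadratic forms in the components of $\gamma$.
\item There is a constant $c_0$ such that, for $i,j\geq c_0$, the space $I_{i+2j,j}$ is spanned by products of $i$ linear forms and $j$ components of $\gamma$.
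\end{enumerate}
\end{lemma}

\begin{proof}
The blowup $B$ of $\P^{14}$ along $U$ is the closure of the graph of $\gamma$ in $\P^{14}\times\Q^8$, and $I_{r,j}\subset H^0(B,\cO(r-2j,j))$. It is contained in the locus $w\cdot s=0$, which by (\ref{eq:w0}) is a $\P^6$-bundle over $\Q^8\setminus\{[w_0]\}$. Comparing dimensions, $B$ coincides with this bundle over that open set. This gives (1). It also shows that the direct image of $\cO_B$ is $\cO_{\Q^8}$, which gives (2). Item (3) is Serre vanishing for the ideal sheaf of $B$ in $\P^{14}\times\P^9$.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $0\to T_U\to(\bigwedge^2\cE)(c)\to\cO_U(j)\to0$ be exact, where $\cE$ is a vector bundle of rank five on $U$ and $c,j\in\Z$. Then $j=1$.
\end{lemma}

\begin{proof}
Choose dual bases $e_i,\varepsilon_i$ of $E,E^\vee$, and take $\lambda=(0,\alpha,0)$ with $\alpha=e_1\wedge e_2+e_3\wedge e_4$. Then $U$ contains $\P^4=\P(k\oplus\varepsilon_5\wedge E^\vee)$, and inside it the line $\ell_0$ spanned by $1$ and $\varepsilon_5\wedge\varepsilon_1$. The type of $T_{S_4}$ on $\ell_0$ is $(2,1^6,0^3)$. The fiber of its ample part at $(1,0,0)$ is $\langle\varepsilon_1,\varepsilon_5\rangle\wedge E^\vee$, on which $\alpha$ is not zero. Hence $T_U$ has type $(2,1^5,0^3)$ on $\ell_0$.

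We claim that the sequence splits on $\ell_0$. For $j\leq1$ this follows from the type just computed. Let $j\geq2$. On $\P^4$ the tautological bundle of $S_4$ is an extension of $\cO(-1)$ by $\Omega_{\P^4}(1)$, so $T_{S_4}|_{\P^4}$ is an extension of $(\bigwedge^2T_{\P^4})(-2)$ by $T_{\P^4}$. No twist of it has first cohomology. Since $H^0(\P^4,\cO(1-j))=0$, we get $H^1(\P^4,T_U(-j))=0$, and the claim follows.

There are thus rational numbers $g_1\geq\dots\geq g_5$ whose pairwise sums are $2,1^5,0^3,j$. The two largest sums are $g_1+g_2\geq g_1+g_3$, and the two smallest are $g_3+g_5\geq g_4+g_5$.

If $j\geq2$, then $g_3=g_4$ and $g_1+g_3=2$. Three of the sums are then at least $2$, a contradiction. If $j\leq0$, then $g_1+g_2=2$, $g_1+g_3=1$ and $g_3+g_5=0$. Hence $g_2+g_5=1=g_1+g_3$, which forces $g_1=g_2=1$ and $g_3=g_5=0$. Six of the sums are then equal to $1$, again a contradiction.
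\end{proof}

\subsection{Equations of the Cartan variety}\label{ssec:cartan}

The variety $E^{16}$ is the closure of the set of points $(1,s,\gamma(s))$ in $\P(k\oplus\Delta^+\oplus W)$. In coordinates $(t,s,y)$ it is defined by
\begin{equation}\label{eq:cartan}
\gamma(s)=ty,\qquad y\cdot s=0,\qquad Q(y)=0.
\end{equation}

\begin{lemma}\label{lem:sections}
The section $\lambda(s)=0$ of $E^{16}$ has exactly one singular point. For every $v\in W^\vee$, the section $\lambda(s)+v(y)=0$ is isomorphic to $\DF_4(4)$ or to $Y_0$. It is projectively normal, and its structure sheaf has no higher cohomology.
\end{lemma}

\begin{proof}
Let $k^*$ act on $(t,s,y)$ with weights $0,1,2$. The fixed components in $E^{16}$ are $(1,0,0)$, $S_4$ and $\Q^8$. The invariant section $\lambda(s)=0$ is smooth at the first one and along $U$. The affine tangent space of $E^{16}$ at $[w]\in\Q^8$ is $\Delta_w\oplus w^\perp$, so by (\ref{eq:w0}) the only singular fixed point is $[w_0]$. The closure of a nontrivial orbit contains two fixed points, so there are no other singular points.

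The action degenerates $\lambda(s)+v(y)=0$ to $\lambda(s)=0$, so the former has finite singular locus too. We conclude by Section \ref{ssec:sections} and the fact that $E^{16}$ is arithmetically Cohen--Macaulay, with canonical bundle $\cO(-12)$.
\end{proof}

\section{Construction of a bundle of jets}\label{sec:jets}

In Sections \ref{sec:jets}--\ref{sec:cartan} the hypothesis of Theorem \ref{thm:A} is in force; in particular $\dim X=15$. By generic flatness there is a dense open set $X^0\subset X$ over which $q$ is smooth and proper, and at whose points the hypothesis holds. The curves meeting $X^0$ are standard, and $\Omega_X\cong q_*L$ on $X^0$.

\subsection{The quadrics containing the VMRT}

On the open subset of $\cU$ formed by the standard curves, we take jets along the fibers of $q$ of the natural map $q^*S^2\Omega_X\to L^{2}$. This gives a filtered map of vector bundles
$$\varphi:q^*S^2\Omega_X\longrightarrow\cP^4_{\cU/X}(L^{2}),$$
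the relative version of $\varphi_z$. On a standard curve, the graded pieces of $q^*\Omega_X$ of weights $0,1,2$ have types $(-2)$, $(-1^9)$, $(0^5)$. Using also (\ref{eq:V}), the pieces of weight $i$ of both the source and the target of $\varphi$ are sums of copies of $\cO(i-4)$. Therefore {\it $\gr\varphi$ is constant along every standard curve.}

Let $\cM^1\subset\cM$ be the open set of standard curves along which $\gr\varphi$ has rank at least $110$. Put $\cU^1:=p^{-1}(\cM^1)$ and $X^1:=q(\cU^1)$. By Lemma \ref{lem:local}(3), $\cU^1$ contains $\cM_x\setminus\Q^6$ for every $x\in X^0$.

The rank of a filtered map is at least that of its graded map. On the other hand, over $X^0$ the map $\varphi$ factors through $q^*q_*L^{2}$, so its rank is at most $110$ everywhere. Consequently $\varphi$ and $\gr\varphi$ have constant rank $110$ on $\cU^1$, and $\gr\ker\varphi=\ker\gr\varphi$. Since $\cU^1$ is connected, the rank in each weight is constant too.

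Let $\cI\subset S^2\Omega_{X^1}$ be the saturated subsheaf given on $X^0$ by the quadrics containing the VMRT. As $q:\cU^1\to X^1$ is faithfully flat, $q^*\cI$ is saturated, hence equal to $\ker\varphi$, and $\cI$ is a subbundle. On every curve $\ell$ of $\cM^1$, its pieces of weights $3$ and $2$ give a sequence
\begin{equation}\label{eq:I}
0\to\cO(-1)^{\oplus5}\to\cI|_\ell\to\cO(-2)^{\oplus5}\to0.
\end{equation}
In particular the line bundle
$$H:=\omega_{X^1}^{4}\otimes(\det\cI)^{-3}$$
has degree $-44+45=1$ on the curves of $\cM^1$.

\begin{remark}\label{rem:span}
The map $q^*\Omega_X\to\cP^2_{\cU/X}(L)$ is injective at every point of $\cU^1$. Otherwise the multiples of a linear form in its kernel would give a $15$-dimensional subspace of $\ker\gr\varphi$. Thus the tangent directions to the curves of $\cM^1$ span the tangent space at every point of $X^1$.
\end{remark}

\subsection{The bundle $\cJ$ and its restriction to the curves}

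The $2$-jets of the global sections of $\cO_{\P^1}(1)$ form a trivial subbundle of $\cP^2(\cO_{\P^1}(1))$, complementary to $\Omega_{\P^1}^{\otimes2}(1)$. Restricting jets to the curves and projecting along this subbundle, we get a map $q^*\cP^2(H)\to L^{2}\otimes q^*H$ on $\cU^1$. Its jets along the fibers of $q$ give
$$\psi:q^*\cP^2(H)\longrightarrow\cP^4_{\cU/X}(L^{2})\otimes q^*H.$$
This map extends $\varphi\otimes q^*H$, and over $X^0$ it factors through a bundle of rank $110$. So it has constant rank $110$, and the same image as $\varphi\otimes q^*H$. As above, its kernel descends to a subbundle $\cJ\subset\cP^2(H)$ on $X^1$. It has rank $26$, and fits in
\begin{equation}\label{eq:J}
0\to\cI\otimes H\to\cJ\to\cP^1(H)\to0.
\end{equation}

\begin{proposition}\label{prop:J}
The bundle $\cJ$ is trivial on every curve of $\cM^1$.
\end{proposition}

\begin{proof}
Let $f:\P^1\to X^1$ be such a curve. By (\ref{eq:I}) and (\ref{eq:J}), $f^*\cJ$ has degree $-5+5=0$. It is then enough to show that every section $\xi$ of $f^*\cJ(-1)$ is zero.

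Dividing $f^*\cP^2(H)$, at each point, by the square of the ideal of the corresponding branch of $f$, we obtain a bundle $\cP'$ that still surjects onto $f^*\cP^1(H)$. If $N_f$ is the normal bundle, we have
$$0\to\cP^1_{\P^1}(N_f^\vee(1))\to\cP'\to\cP^2_{\P^1}(\cO(1))\to0.$$
By definition, $f^*\cJ$ maps into a trivial subbundle of the last term. Hence the image of $\xi$ in $\cP'(-1)$ lies in the first term, twisted by $\cO(-1)$. Now $N_f^\vee(1)$ has type $(0^9,1^5)$, and in every characteristic $\cP^1(\cO)$ and $\cP^1(\cO(1))$ have types $(0,-2)$ and $(0,0)$. So this image is zero. Then $\xi$ is a section of $f^*\cI$ by (\ref{eq:J}), and it vanishes by (\ref{eq:I}).
\end{proof}

\section{Vector bundles trivial on the curves of the family}\label{sec:trivial}

\begin{proposition}\label{prop:trivial}
Let $\cE$ be a vector bundle on $X^1$, trivial on every curve of $\cM^1$. Then $\cE$ becomes trivial on a connected finite \'etale Galois cover of $X^1$.
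\end{proposition}

\begin{proof}
{\it Step 1: a connection.} On $\cU^1$ we have $q^*\cE=p^*p_*q^*\cE$, so we can differentiate along the fibers of $p$. This sends a local section $e$ of $\cE$ to a section $De$ of $q^*\cE\otimes L$. Over $X^0$ the complement of $\cU^1$ has codimension at least three, and $q_*L=\Omega_X$. Hence $De$ comes from a section $\nabla e$ of $\cE\otimes\Omega_X$, and $\nabla$ is a connection on $X^0$.

It has no poles on $X^1$. Indeed, the image of $q^*\nabla e$ in $q^*\cE\otimes\cP^2_{\cU/X}(L)$ is the jet of $De$, which is regular on $\cU^1$. By Remark \ref{rem:span}, $q^*\nabla e$ is regular, and then so is $\nabla e$.

On a curve $f$ of $\cM^1$, the curvature gives a map from the ample bundle $T_{\P^1}\otimes f^*T_X$ to the trivial bundle $f^*\End(\cE)$, which must be zero. As the tangent directions span $T_X$, the connection is integrable.

If ${\rm char}\,k>0$, the $p$-curvature is a linear map $\Fr^*T_X\to\End(\cE)$, where $\Fr$ is the absolute Frobenius. It vanishes on the ample bundles $\Fr^*T_{\P^1}$, so it is zero as well. By Cartier's theorem \cite[Theorem 5.1]{Ka}, a bundle with an integrable connection of $p$-curvature zero is a Frobenius pullback; thus $\cE\cong\Fr^*\cE_1$. The bundle $\cE_1$ is again trivial on the curves of $\cM^1$. Iterating, we get bundles $\cE_i\cong\Fr^*\cE_{i+1}$, with $\cE_0=\cE$.

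We call a basis of a pullback of $\cE$ {\it horizontal} if it is killed by $\nabla$, in characteristic zero, or if it comes from compatible bases of all the $\cE_i$, in positive characteristic. Horizontal bases exist over the completed local ring $\widehat\cO_x$ of every point $x\in X^1$; in positive characteristic, take the limit of bases coming from the $\cE_i$ and having a fixed value at $x$. Over a finite separable extension of $k(X)$, or of $\Frac\widehat\cO_x$, two horizontal bases differ by a matrix with entries in $k$.

{\it Step 2: an algebraic horizontal basis.} Take fifteen curves of $\cM^1$ through a point, with independent tangent directions, and attach them to a contracted $\P^1$. The pullback of $\Omega_X$ to this tree has no nonzero sections. In fact a section annihilates the fifteen directions, so it vanishes at the nodes, and then on every component. A tree of free curves can be smoothed \cite[II.7.6]{Ko}, so by semicontinuity there is $g:\P^1\to X^1$ with $g^*T_X$ ample.

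Let $T$ be a smooth connected neighborhood of $g$ in the space of maps sending $0$ to $g(0)$. The evaluation $\P^1\times T\to X^1$ is smooth at a general point \cite[II.3.5]{Ko}. The pullbacks of $\cE$, and of the $\cE_i$, are trivial on each $\P^1$: they carry a connection in characteristic zero, and their splitting types are infinitely divisible otherwise. So they are canonically pulled back from $\{0\}\times T$. In characteristic zero the same holds for the connection, since $H^0(\Omega_{\P^1})=0$. As $\{0\}\times T$ is contracted, a basis of $\cE_{g(0)}$ yields a horizontal basis on $\P^1\times T$.

Restricting to a subvariety \'etale over $X^1$, we get a horizontal basis $b$ over a finite separable extension of $k(X)$. Let $K$ be the field generated over $k(X)$ by the coordinates of $b$ in a rational basis of $\cE$. The conjugates of $b$ differ from $b$ by constant matrices, so $K/k(X)$ is Galois.

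{\it Step 3: absence of ramification.} Let $Y^1$ be the normalization of $X^1$ in $K$, and $x\in X^1$. Compare $b$, in a composite field, with a horizontal basis over $\widehat\cO_x$. We find an embedding $K\subset\Frac\widehat\cO_x$ for which $b$ is a basis of $\cE\otimes\widehat\cO_x$. Since $\widehat\cO_x$ is integrally closed, the finite normal $\widehat\cO_x$-scheme $Y^1\times_{X^1}\Spec\widehat\cO_x$ has a section, which is necessarily a connected component. So at some point of $Y^1$ over $x$ the cover is \'etale and $b$ is a basis. The Galois action gives the same at all the points over $x$.
\end{proof}

\section{Reconstruction of the hyperplane section}\label{sec:cartan}

Let $\cA$ be an ample line bundle on $X$, of degree $e$ on the curves of $\cM$. By Propositions \ref{prop:J} and \ref{prop:trivial}, there is a connected finite \'etale Galois cover $Y^1\to X^1$, with group $\Gamma$, on which both $\cJ$ and $\cA\otimes H^{-e}$ are trivial. We keep the same notation for the pullbacks of our bundles, and lift the curves of $\cM^1$ to $Y^1$. Put
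$$R:=\bigoplus_{m\geq0}R_m,\qquad R_m:=H^0(Y^1,H^m).$$
Fix a point $x\in Y^1$ over $X^0$, a local generator of $H$ at $x$, and an isomorphism $T_{Y^1,x}\cong\lambda^\perp$ taking the VMRT to $U$. A section of order $r$ at $x$ then has a {\it leading form}, of degree $r$ on $\lambda^\perp$.

\begin{lemma}\label{lem:order}
If $\sigma\in R_m$ is nonzero, of order $r>m$ at $x$, its leading form belongs to $I_{r,r-m}$. In particular $r\leq2m$, and $R_0=k$.
\end{lemma}

\begin{proof}
Let $f$ be one of our curves through $x$, and $\nu$ the order of vanishing of $\sigma$ along it. Then $\sigma$ induces a nonzero section of $(S^\nu N_f^\vee)(m)$, vanishing to order at least $r-\nu$ at the marked point. The summands of this bundle have degree at most $m$, so $\nu\geq r-m$. Hence the leading form has multiplicity at least $r-m$ at the tangent direction of $f$. These directions are dense in $U$. The last assertions follow from Lemma \ref{lem:forms}(1).
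\end{proof}

\begin{lemma}\label{lem:26}
The space $R_1$ has dimension $26$. Its leading forms are the constants, the linear forms, and the quadrics containing $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:order} there are no other leading forms, so $\dim R_1\leq1+15+10$. As $\cJ$ is trivial, it suffices to prove that $H^0(Y^1,\cJ)\to R_1$ is injective.

Let $\xi$ be in the kernel. On each curve, $\xi$ gives a section of the trivial subbundle of $\cP^2(\cO_{\P^1}(1))$, that is, the jet of one global section of $\cO_{\P^1}(1)$. This section is zero. So the image of $\xi$ in $\cP^1(H)$ is a twisted $1$-form annihilating the tangent directions to the curves, hence zero, and $\xi\in H^0(\cI\otimes H)$. By (\ref{eq:I}), $\xi$ has weight at least $3$ along every curve. The quadric $\xi(x)$ is therefore singular at the general point of $U$. It has zero polar form and vanishes on a spanning set, so it is zero. This applies to every point over $X^0$, and $\xi=0$.
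\end{proof}

We may thus choose $a\in R_1\otimes\lambda^\perp$ and $y\in R_1\otimes W$ whose leading forms are, respectively, the identity of $\lambda^\perp$ and $\gamma|_{\lambda^\perp}$.

\begin{proposition}\label{prop:image}
The closure $Y$ of the image of $Y^1$ by the linear system $R_1$ is a section $\lambda(s)+v(y)=0$ of $E^{16}$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:order} and \ref{lem:forms}(2), an element of $R_2$ of order at least five is zero, and one of order at least four is a quadratic form in $y$. The identities $Q(\gamma(s))=0$ and $\gamma(s)\cdot s=0$ then give
$$Q(y)=0,\qquad y\cdot a=\rho(y),$$
for some quadratic map $\rho:W\to\Delta^-$. It follows that $y\cdot\rho(y)=Q(y)a=0$. Taking leading forms, and using that $\gamma:\P^{14}\dashrightarrow\Q^8$ is dominant, we get a polynomial identity $w\cdot\rho(w)=Q(w)\mu(w)$, with $\mu:W\to\Delta^+$ linear. Multiplying it by $w$ and cancelling $Q(w)$ yields $\rho(w)=w\cdot\mu(w)$. Therefore
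$$s:=a-\mu(y)\quad\text{satisfies}\quad y\cdot s=0.$$
By (\ref{eq:qw}), $\gamma(s)=ty$ for a rational section $t$ of $H$.

We claim that $t$ is regular. Every prime divisor of $Y^1$ has positive degree on our curves: one of degree zero would contain all the curves meeting it, against Remark \ref{rem:span}. So the divisors of the coordinates $y_i$ of $y$ are prime. They are distinct, because $R_0=k$. Since every $ty_i$ is regular, the claim follows.

Comparing leading forms we get $t(x)=1$, so the components of $(t,s,y)$ span $R_1$. They satisfy (\ref{eq:cartan}) and $\lambda(s)+\lambda(\mu(y))=0$. Finally, $a/t$ is a system of local coordinates at $x$, so $Y$ has dimension $15$ and is the whole hyperplane section.
\end{proof}

\begin{proposition}\label{prop:ring}
The ring $R$ is the homogeneous coordinate ring $R'$ of $Y$.
\end{proposition}

\begin{proof}
We compare the leading forms of degree $r\leq2m$ of $R'_m\subset R_m$. For $r\leq m$, the monomials in $t$ and $a$ already give all forms. For $r>m$, we use products of $2m-r$ components of $a$ and $r-m$ components of $y$. By Lemmas \ref{lem:order} and \ref{lem:forms}(3), they give all the leading forms of $R_m$, except for at most $2c_0$ values of $r$. Hence
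\begin{equation}\label{eq:growth}
\dim R_m-\dim R'_m=O(m^{14}).
\end{equation}

Suppose that $\sigma\in R_h\setminus R'_h$. If $\sigma\notin\Frac R'$, then $R_m\supset R'_m\oplus\sigma R'_{m-h}$, which contradicts (\ref{eq:growth}). Otherwise, $Y$ being projectively normal, $\sigma$ has a pole along a prime divisor $D\subset Y$. For $1\leq j\leq m/2h$, choose a subspace $A_j\subset R'_{m-jh}$ complementary to the sections vanishing on $D$. The sum of $R'_m$ and the spaces $\sigma^jA_j$ is direct, as one sees from the orders of the poles. Each $\dim A_j$ is at least a positive constant times $m^{14}$, and this contradicts (\ref{eq:growth}) again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:image} and Lemma \ref{lem:sections}, $Y$ is $\DF_4(4)$ or $Y_0$. The group $\Gamma$ acts on $R$, hence on $Y=\Proj R$. Since $H^e\cong\cA$ is ample on $Y^1$, the equivariant map $Y^1\to Y$ is an open immersion. Our curves have $H$-degree one, so they become lines. This proves (1).

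Let $\overline Y$ be the normalization of $X$ in $k(Y^1)$, so that $X=\overline Y/\Gamma$. Under the assumption of (2), every prime divisor of $X$ meets the curves of $\cM^1$. Then $\overline Y\setminus Y^1$ has codimension at least two, and $\overline Y=\Proj\bigoplus_mH^0(Y^1,\cA^m)=Y$.

If moreover $X$ is smooth, $Y\to X$ is \'etale by purity of the branch locus. Then $Y$ is smooth, and $1=\chi(\cO_Y)=|\Gamma|\,\chi(\cO_X)$ shows that $\Gamma$ is trivial.
\end{proof}

\section{Beautiful families and conclusion}\label{sec:beautiful}

From now on $X$ and $\cM$ are as in Theorem \ref{thm:B}. Given $x\in X$, chains of curves starting at $x$ are parametrized by the smooth projective varieties
$$T_1:=\cM_x,\qquad T_{2i}:=T_{2i-1}\times_\cM\cU,\qquad T_{2i+1}:=T_{2i}\times_X\cU,$$
each with its last projection $g_j:T_j\to\cU$. For large $j$, the image of $q\circ g_j$ is the set $Z$ of points joined to $x$ by a chain. We call it the {\it class} of $x$.

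The variety $q^{-1}(Z)$ is a union of fibers of $p$. Since $p$ and $q$ are smooth, the same holds for $q^{-1}({\rm Sing}\,Z)$, so $Z$ is smooth. A line bundle on $Z$ of degree zero on the curves is trivial on every $T_j$, so $Z$ has Picard number one. The curves contained in $Z$ form a beautiful family with the same fibers $U$. Until Section \ref{ssec:end} we replace $X$ by $Z$, and our aim is to verify the hypothesis of Theorem \ref{thm:A}.

\subsection{Construction of an $S_4$-bundle over $X$}

Since $H^1(\cO_U)=H^2(\cO_U)=0$, the bundle $\cO_U(1)$ extends \'etale locally over $X$. The obstruction to a global extension is a Brauer class. It is killed by $7$, because $\omega_U=\cO_U(-7)$, and by $15=h^0(\cO_U(1))$. So there is a global extension $\cO_\cU(1)$, which embeds $\cU$ in a $\P^{14}$-bundle. Let $N$ be the normal bundle of this embedding.

Let $\cW$ be the dual of the rank ten bundle of quadrics containing the fibers of $q$. By Lemma \ref{lem:forms}(2) these quadrics satisfy a unique quadratic relation, which is a nondegenerate quadratic form on $\cW$ with values in a line bundle $\cQ$. By Lemma \ref{lem:local}(1), their differentials make $\cG:=N\otimes\cO_\cU(-2)$ a maximal isotropic subbundle of $q^*\cW$. This embeds $\cU$, as a relative hyperplane section, in an $S_4$-bundle $\pi:\cS\to X$ of maximal isotropic subspaces of $\cW$. Denoting its normal line bundle by $\cN$, we have
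\begin{equation}\label{eq:alpha}
0\to\cV\longrightarrow{\textstyle\bigwedge^2}\cG^\vee\otimes q^*\cQ\stackrel{\alpha}{\longrightarrow}\cN\to0.
\end{equation}
\'Etale locally $\cS$ is a product, and $\cU$ is given by a varying hyperplane $\lambda$. The points $[\gamma(\lambda)]$ glue to a line subbundle $\cD\subset\cW$.

\subsection{The degree of the tangent map}

\begin{proposition}\label{prop:degree}
The restriction of $L$ to $\cM_x$ is $\cO_U(1)$.
\end{proposition}

\begin{proof}
Write $L|_{\cM_x}=\cO_U(d)$. The $\P^1$-bundle $T_2\to T_1=U$ has a tautological section $\sigma_0$, contracted to $x$, with normal bundle $\cO_U(-d)$. As $H^1(\cO_U(\pm d))=0$, it also has a disjoint section $\sigma_\infty$. We have $d\neq0$; otherwise $T_2=U\times\P^1$, and by the rigidity lemma all the curves through $x$ would coincide.

If a bundle $\cE$ on $T_2$ has type $(b,\dots,b)$ on the fibers, then $\cE(-b\sigma_0)$ comes from $U$, so $\sigma_\infty^*\cE\cong(\sigma_0^*\cE)(bd)$. We apply this to $\cV$, using (\ref{eq:V}), and to $\cN$. Pulling back (\ref{eq:alpha}) by $\sigma_\infty$ and twisting by $\cO_U(d)$, we obtain a sequence as in Lemma \ref{lem:extension}, with $j=1+d(\cN\cdot\ell+1)$. Therefore
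$$\cN\cdot\ell=-1.$$

On every fiber $\ell$ of $p$, the middle term of (\ref{eq:alpha}) has then type $(-1^{10})$. It follows that $\cG|_\ell\cong\cO(g)^{\oplus5}$ for some $g$, that $q^*\cQ\cdot\ell=2g-1$, and that $\alpha$ is constant along $\ell$. Take a curve on which $\alpha$ has rank four. By Lemma \ref{lem:local}(2), $q^*\cD$ maps isomorphically onto a constant line subbundle of $(\cG^\vee\otimes q^*\cQ)|_\ell$. Hence $q^*\cD\cdot\ell=g-1$, on this curve and so on all of them.

Now let $C\subset T_2$ be the $\P^1$-bundle over $\Q^6\subset U$. On $C$ the rank of $\alpha$ is two. Its support is a rank two subbundle $\cG_2\subset\cG$, of type $(g,g)$ on the fibers, with $\det\cG_2\cong q^*\cQ\otimes\cN^\vee$. By Lemma \ref{lem:local}(2) it contains $q^*\cD$ as a subbundle. Up to a twist, $\cG_2$ comes from a bundle $\cG_2'$ on $\Q^6$, and $q^*\cD$ defines a morphism $C\to\P(\cG_2')$. This has degree $g-(g-1)=1$ on the fibers, so it is an isomorphism. Comparing relative tangent bundles,
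$$F|_C\cong\det\cG_2\otimes q^*\cD^{-2}\cong\cN^\vee\otimes q^*(\cQ\otimes\cD^{-2}).$$
Restricting to $\sigma_0(\Q^6)$, we get $d=1$.
\end{proof}

We may now take $\cO_\cU(1)=L$, and set $\cT:=(q_*L)^\vee$. By Lemma \ref{lem:local}(1), the second fundamental form, with values in $\cG\otimes L^2$, and the divided square, with values in $\cG\otimes\det\cG^\vee\otimes q^*\cQ^2$, are nonzero and proportional at every point. Hence
\begin{equation}\label{eq:L2}
L^2\cong\det\cG^\vee\otimes q^*\cQ^2.
\end{equation}
Taking degrees on $\ell$ gives $g=2$ and $q^*\cQ\cdot\ell=3$; in particular $\cQ$ is ample. The bundle $q^*\cT$ has a filtration with successive quotients
\begin{equation}\label{eq:filt}
F,\qquad\cV\otimes F,\qquad\cG\otimes L,
\end{equation}
so it has type $(2,1^9,0^5)$ on every curve. The map $F\to q^*T_X$ factors through a morphism $\theta:\cT\to T_X$.

\subsection{Completeness of the tangent linear system}

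\begin{lemma}\label{lem:kernel}
The kernel $\cK$ of $\theta$ is a subbundle, trivial on every curve of $\cM$.
\end{lemma}

\begin{proof}
Let $f$ be a curve of $\cM$, and $v$ a tangent vector at $o\in\P^1$. The triple $(f,o,v)$ is a point of $F$, so it gives a vector of $\cT_{f(o)}$, which $\theta$ sends to $df(v)$. Deforming $f$ to first order by $\xi\in H^0(f^*T_X(-o))$, we get a vector of $\cT_{f(o)}$ which $\theta$ sends to the derivative $\partial_v\xi$. As $o$ varies, this lifts to $f^*\cT$ the evaluation map
$$H^0(f^*T_X(-1))\otimes\cO(1)\to f^*T_X.$$
So $H^0(f^*\cT(-1))\to H^0(f^*T_X(-1))$ is surjective. It is then bijective, both spaces having dimension $11$.

Consequently the kernel of $f^*\theta$ has only nonpositive summands. The cokernel has the same degree as the kernel, and it is a quotient of the nef bundle $f^*T_X$. So both have degree zero, the kernel is trivial, and the cokernel is locally free. The rank of $\theta$ is thus constant along every curve, hence on $X$.
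\end{proof}

\begin{proposition}\label{prop:theta}
The morphism $\theta$ is an isomorphism.
\end{proposition}

\begin{proof}
We compare certain intersection numbers with those of the complex variety $\DF_4(4)$. All of the above applies to it, and there $\theta$ is an isomorphism.

Let $x_1,\dots,x_5$ be the Chern roots of $\cG$, and put $c:=c_1(q^*\cQ)$, $n:=c_1(\cN)$. We call {\it tautological} any polynomial in $x_i,c,n$ with rational coefficients, symmetric in the $x_i$, as well as its class in the rational Chow ring of $\cU$. By (\ref{eq:alpha}), (\ref{eq:L2}) and (\ref{eq:filt}), the class $l:=c_1(L)=c-\frac12\sum x_i$ and the Chern classes of $q^*\cT$ are tautological.

We claim that $p^*p_*$ and $q^*q_*$ act on tautological classes by formulas independent of $X$ and $k$. The symmetric functions of the $x_i+l$, and the classes $c+\frac32l$, $n-\frac12l$ and $l^2$, come from $\cM$, while $p_*l=-2$. This determines $p^*p_*$. Next, $x_i$, $c$ and $n=[\cU]$ extend to $\cS$, where $c$ and $n-l$ come from $X$, and $q_*(r)=\pi_*(rn)$. For a symmetric polynomial $r$ in the $x_i$, the localization formula, valid in every characteristic \cite{EG}, reads
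$$\pi^*\pi_*(r)=\sum_w w\Big(r\Big/\prod_{i<j}(c-x_i-x_j)\Big).$$
Here $w$ runs over the sixteen substitutions replacing an even number of the $x_i$ by $c-x_i$. The claim follows.

By flat base change along the tower, the numbers
$$\int_{T_j}g_1^*r_1\cdots g_j^*r_j\qquad(r_i\text{ tautological})$$
are therefore the same for $X$ and for the complex $\DF_4(4)$. Choose $j$ such that $T_j\to X$ is surjective in both cases. At each step of the tower $L$ or $L^\vee$ is relatively ample, so some combination $A$ of the classes $g_i^*l$ is ample on $T_j$ in both cases.

As $\cQ$ is ample, $g_j^*c^m\cdot A^{\dim T_j-m}$ is nonzero exactly when $m\leq\dim X$. Hence $\dim X=15$. Moreover $g_j^*q^*c_{15}(\cT)\cdot A^{\dim T_j-15}\neq0$, because the Euler characteristic of $\DF_4(4)$ is $24$. On the other hand, by Lemma \ref{lem:kernel} and induction on $j$, the pullback of $\cK$ to $T_j$ is a trivial subbundle of the pullback of $\cT$. So $\cK=0$, and $\theta$ embeds $\cT$ as a subbundle of a bundle of the same rank.
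\end{proof}

\subsection{End of the proof}\label{ssec:end}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We return to the original $X$. By Proposition \ref{prop:theta}, each class $Z$ satisfies the hypothesis of Theorem \ref{thm:A} at all of its points. So $Z\cong\DF_4(4)$, and the curves of $\cM$ in $Z$ are its lines.

The normal bundle of $Z$ is nef of degree zero on these lines, hence trivial on them. Being smooth, projective and rational, $Z$ is simply connected, so this bundle is trivial by Proposition \ref{prop:trivial}. Since $H^1(\cO_Z)=0$, the Hilbert scheme of $X$ is smooth at $[Z]$, and its universal family is \'etale over $X$ along $Z$.

The lines of $Z$ deform to free curves of anticanonical degree $11$ in every nearby subvariety $Z'$. They fill a dense subset of the irreducible variety $q^{-1}(Z')$, so $Z'$ contains all the curves of $\cM$ meeting it. Having dimension $15$, it is a class. The classes thus form a smooth open subset of the Hilbert scheme. The universal family over it is \'etale and bijective over $X$, hence isomorphic to $X$. This gives the required morphism.
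\end{proof}

\begin{remark}
It is natural to ask whether a smooth $X$ of Picard number one is $\DF_4(4)$ as soon as the {\it general} $\cM_x$ is {\it abstractly} isomorphic to $U$. This is not proved here. The Picard number would have to play a role: the blowup of $\P^N$ along a Veronese image of $U$ contained in a hyperplane carries such a family, with any prescribed $d$. Moreover, the analogous statement for quadrics is false, since the lines through a general point of a general hyperplane section of a complex Lagrangian Grassmannian are parametrized by a smooth quadric.
\end{remark}

\end{document}
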